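# A contrast-independent mesh condition for total variation regularization in electrical impedance tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hinze, Kaltenbacher and Quyen proved convergence of a finite element Kohn–Vogelius method with total variation penalty. Their parameter rule involves the finite element error at an unknown solution, and they made it explicit only for $H^2$ potentials. For discontinuous conductivities this error can decay with an arbitrarily small exponent. We show that for the planar source-free problem, under a mild condition on the measured data, it need not enter the rule. For bounded currents and Lipschitz voltages, $(\delta^2+h)/\rho\to0$ suffices at every contrast, with no regularity assumption beyond $BV$. The proof replaces a rough conductivity by one that the mesh resolves, has almost the same total variation, and has exactly the same Cauchy data.

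## 1. Introduction

### 1.1 The method

Let $\Omega\subset\mathbb R^n$, $n\in\{2,3\}$, be a bounded connected Lipschitz polygon or polyhedron. Put $d(x)=\operatorname{dist}(x,\partial\Omega)$ and $TV(q)=|Dq|(\Omega)$. Fix $f\in L^2(\Omega)$, $j\in H^{-1/2}(\partial\Omega)$, and $g\in H^{1/2}(\partial\Omega)$ of mean zero.

A *solution* is a function $q\in BV(\Omega)$, bounded between positive constants, for which some potential $u\in H^1(\Omega)$ satisfies
$$u|_{\partial\Omega}=g,\qquad \int_\Omega q\nabla u\cdot\nabla\varphi=\langle j,\varphi\rangle+\int_\Omega f\varphi\quad\text{for all }\varphi\in H^1(\Omega).\tag{1}$$
Given bounds $0<\underline q<\overline q$, set
$$\mathcal Q_\beta=\{q:e^{-\beta}\underline q\le q\le e^{\beta}\overline q\},\qquad T(\beta)=\inf\{TV(q):q\in\mathcal Q_\beta\text{ is a solution}\}.$$
We assume $T(0)<\infty$. This infimum is attained [HKQ, Lemma 4.4], and its minimizers are the *TV-minimizing solutions*.

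Let $V_h$ be the continuous piecewise linear functions on a shape-regular quasi-uniform mesh. Let $\Pi_h:H^1\to V_h$ be uniformly bounded linear projections that preserve zero boundary values. The noisy data $(j_\delta,g_\delta)$ lie within $\delta$ of $(j,g)$ in $H^{-1/2}\times H^{1/2}$ and have the same means.

For a coefficient $q$, let $u^N\in V_h$ be the Galerkin solution of $-\operatorname{div}(q\nabla u)=f$ with Neumann datum $j_\delta$ and boundary mean zero. Let $u^D\in V_h$ be the Galerkin solution with the boundary values of $\Pi_hu_\delta$, where $u_\delta$ is any $H^1$ extension of $g_\delta$. The Kohn–Vogelius misfit is
$$J^h_\delta(q)=\int_\Omega q\,|\nabla(u^N-u^D)|^2 .$$
Throughout, $h_k,\rho_k,\kappa_k$ are positive null sequences, $\delta_k^2/\rho_k\to0$, and $q_k$ is any minimizer of
$$J^{h_k}_{\delta_k}(q)+\rho_k\int_\Omega\sqrt{|\nabla q|^2+\kappa_k}\qquad\text{over }V_{h_k}\cap\mathcal Q_{\beta_k}.$$
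The method of [HKQ] is the case $\beta_k=0$.

We say that *the method converges* if every subsequence has a further subsequence along which, for some TV-minimizing solution $q^\dagger$:

- $q_k\to q^\dagger$ in $L^1$ and $TV(q_k)\to TV(q^\dagger)$;
- both discrete states converge in $H^1$ to the potential of $q^\dagger$.

### 1.2 Previous results

Theorem 4.9 of [HKQ] proves convergence if $(\widehat\varrho^{\,h_k}_q)^2/\rho_k\to0$. Here $\widehat\varrho^{\,h}_q$ is the $H^1$ error of the discrete states at a finite element approximation of a solution $q$. The proof needs this condition for a TV-minimizing solution. If its potential lies in $H^2$, the condition follows from
$$\frac{(h_k|\log h_k|)^{2r}}{\rho_k}\to0,\qquad r<\tfrac12\ \ (n=2),\qquad r=\tfrac13\ \ (n=3)\tag{2}$$
[HKQ, Remark 4.10]. The $H^2$ assumption fails when current crosses a jump of $q$.

Gehre, Jin and Lu [GJL] treat a fixed regularization parameter. Rondi [R] and Felisi and Rondi [FR] obtain polynomial parameter rules for general $BV$ conductivities, with full boundary data and with a growing number of electrodes, respectively. The estimates behind those rules rest on Meyers' theorem [M], whose exponent degenerates as the contrast grows. I know of no earlier explicit rule for general $BV$ conductivities whose exponent is independent of the contrast.

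### 1.3 New results

In the plane, write $g'$ for the derivative of $g$ in arc length. We use the following condition on the exact data.

> **(H)** Every boundary point lies in an open boundary arc on which either a primitive of $j$ is a Lipschitz function of $g$, or $g$ is a Lipschitz function of a primitive of $j$.

It holds on any arc where $|j|\le Lg'$ a.e., or $|g'|\le Lj$ a.e., for a real constant $L$ of either sign. This includes insulated arcs, grounded arcs, and neighbourhoods of points where $(j,g')$ is continuous and nonzero.

**Theorem 1.** *Let $n=2$ and $f=0$. Let $j\in L^s(\partial\Omega)$ and $g\in W^{1,s}(\partial\Omega)$, $1<s\le\infty$, satisfy (H). Put $\alpha=1-1/s$ and suppose*
$$t_k:=h_k^{\alpha}/\rho_k\to0 .$$
*Then the method converges in each of the following cases:*

*(a) $\beta_k=0$ and $T(0-)=T(0)$;*

*(b) $\beta_k=1/|\log t_k|$ for large $k$.*

The condition in (a) holds if some TV-minimizing solution stays away from the bounds. Since $T$ is monotone, it also holds for all but countably many of the boxes $\mathcal Q_\beta$ that contain a solution, when these are used in place of $\mathcal Q_0$. Case (b) covers every box, at the price of a vanishing relaxation.

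For $s=\infty$ the rule is $h_k/\rho_k\to0$. This is weaker than (2), and the $H^2$ assumption is gone.

A much simpler argument improves (2) in both dimensions, with sources and without (H).

**Theorem 2.** *Let $n\in\{2,3\}$ and $\beta_k=0$. Suppose some TV-minimizing solution has its potential in $W^{1,p}(\Omega)$, $2<p\le\infty$. If $h_k^{1-2/p}/\rho_k\to0$, the method converges.*

By Sobolev embedding, this contains (2) and removes its logarithm.

To state the main tool, define for a solution $q$ with potential $u$
$$\mathcal M(q,\varepsilon)=\int_{\{d<4\varepsilon\}}|\nabla u|^2+\sup_{|y|\le\varepsilon}\int_{\{d\ge4\varepsilon\}}|q(x+y)-q(x)|^2|\nabla u(x)|^2\,dx .$$

**Theorem 3.** *Let the data be as in Theorem 1, and let $q$ be a solution with $0<q_-\le q\le q_+$. There are $C,\eta_0>0$ and $\theta\in(0,1)$ such that, for all $0<\eta\le\eta_0$ and $0<\varepsilon\le1$, there is a solution $\tilde q$ for the same data with*
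$$(1-C\eta^\theta)q_-\le\tilde q\le(1+C\eta^\theta)q_+,\qquad TV(\tilde q)\le TV(q)+C\eta^\theta,\qquad \mathcal M(\tilde q,\varepsilon)\le C\eta^{-2}\varepsilon^\alpha .$$

The constants $C,\eta_0,\theta$ may depend on $q$, but $\alpha$ does not. We do not claim that $\alpha$ is optimal.

Correcting a conductivity by an iteration that preserves the data is in the spirit of Chesnel, Hyvönen and Staboulis [CHS]. They preserve finitely many scalar measurements at a smooth background. Here a whole Cauchy pair is preserved at a rough background.

### 1.4 Two examples

**Electrode currents.** Suppose planar source-free data come from a conductivity that is constant near $\partial\Omega$, and $j$ is piecewise constant and zero near the vertices.

On an edge, the potential is smooth up to the boundary away from the jumps of $j$. At a jump $x_0$, subtracting a multiple of $\operatorname{Re}(z\log z)$ and reflecting gives $g'=c\log|x-x_0|+O(1)$ with $c\ne0$. Hence (H) holds everywhere. At a vertex of angle $\vartheta$ we have $g'=O(r^{\pi/\vartheta-1})$.

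Thus Theorem 1 applies with some $s>2$, and with every $s<\infty$ if $\Omega$ is convex. In particular the scaling $\rho\asymp h^{1/2}$, used in the computations of [HKQ], is admissible for all such data.

**Kellogg's checkerboard [K].** On $(-1,1)^2$, let $q=q_+$ in the first and third quadrants and $q=q_-<q_+$ elsewhere. Put $\lambda=\frac4\pi\arctan\sqrt{q_-/q_+}$. A potential is the odd function given in the first two quadrants by
$$r^\lambda\cos\big(\lambda(\phi-\tfrac\pi4)\big)\quad\text{and}\quad-\cot\big(\tfrac{\lambda\pi}4\big)\,r^\lambda\sin\big(\lambda(\phi-\tfrac{3\pi}4)\big).$$
The pair $(j,g')$ is bounded, piecewise continuous and nonvanishing. At the edge midpoints, $j/q$ and $qg'$ are continuous. At each corner, one of $j,g'$ is continuous and nonzero. So Theorem 1 applies with $\alpha=1$.

On the other hand, scaling on an element containing the origin gives $\widehat\varrho^{\,h}_q\ge ch^\lambda$. The condition of [HKQ] for this solution therefore requires $\rho\gg h^{2\lambda}$, and $\lambda\to0$ as the contrast grows.

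## 2. From Theorem 3 to convergence

**Lemma 4.** *There are $C,\varepsilon_0>0$ with the following property. Let $q\in\mathcal Q_\beta$, $0\le\beta\le1$, be a solution, and let $3h\le\varepsilon\le\varepsilon_0$. Then some $q_h\in V_h\cap\mathcal Q_\beta$ satisfies*
$$TV(q_h)\le(1+C\varepsilon+Ch/\varepsilon)\,TV(q),\qquad J^h_\delta(q_h)\le C\big(\delta^2+\varepsilon^2+\mathcal M(q,\varepsilon)\big).$$

*Proof.* Write $\mathcal M=\mathcal M(q,\varepsilon)$.

*The coefficient.* We use inward mollification, as in [EG]. Since $\Omega$ is Lipschitz, there are a smooth field $X$ with $|X|\le\frac14$ and $c\in(0,\frac14]$ such that $B(x+\varepsilon X(x),c\varepsilon)\subset\Omega$ for $x\in\overline\Omega$ and small $\varepsilon$. With a standard mollifier $\phi$, put
$$q^\varepsilon(x)=\int q(x+\varepsilon X(x)+c\varepsilon y)\,\phi(y)\,dy,$$
and let $q_h$ be its nodal interpolant. Both functions obey the bounds of $q$.

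A change of variables gives $TV(q^\varepsilon)\le(1+C\varepsilon)TV(q)$. Differentiating the kernel and using Poincaré's inequality gives
$$|D^2q^\varepsilon(x)|\le C\varepsilon^{-n-1}|Dq|(\Omega\cap B(x,\varepsilon/2)).$$
Hence $\|\nabla(q_h-q^\varepsilon)\|_1\le C(h/\varepsilon)TV(q)$, which proves the first estimate.

For $d(x)\ge4\varepsilon$, the value $q_h(x)$ is an average of $q$ over $B(x,\varepsilon)$ with density at most $C\varepsilon^{-n}$. Jensen's inequality gives
$$\|(q_h-q)\nabla u\|_2^2\le C\mathcal M.\tag{3}$$

*The potential.* For $|y|\le\varepsilon$ let $W=u(\cdot+y)-u$. Take a cutoff $\zeta$ equal to $0$ on $\{d\le2\varepsilon\}$ and to $1$ on $\{d\ge3\varepsilon\}$, with $|\nabla\zeta|\le1/\varepsilon$. For $\varphi=\zeta^2W$,
$$\int\big(q(\cdot+y)\nabla W+(q(\cdot+y)-q)\nabla u\big)\cdot\nabla\varphi=\int f\,(\varphi(\cdot-y)-\varphi)\le\varepsilon\|f\|_2\|\nabla\varphi\|_2 .$$
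Also $\int W^2|\nabla\zeta|^2\le\int_{\{d<4\varepsilon\}}|\nabla u|^2$. Young's inequality yields
$$\int_{\{d\ge3\varepsilon\}}|\nabla u(\cdot+y)-\nabla u|^2\le C(\mathcal M+\varepsilon^2).$$

On an element with patch $P$, the gradient error of the Scott–Zhang interpolant [SZ] is at most $C\inf_{\mathbf c\in\mathbb R^n}\|\nabla u-\mathbf c\|_{L^2(P)}$. If $P$ meets $\{d<3\varepsilon\}$, take $\mathbf c=0$. Otherwise take the mean of $\nabla u$ on $P$, sum over these patches, and average the last display over $|y|\le3h$. Since $\Pi_h$ is a bounded projection, it is quasi-optimal. Thus
$$\|\nabla(u-\Pi_hu)\|_2^2\le C(\mathcal M+\varepsilon^2).\tag{4}$$

*The misfit.* Choose $u_\delta$ with $\|u_\delta-u\|_{H^1}\le C\delta$. The function $w=u^N-u^D$ is orthogonal to $V_h\cap H^1_0$ in the $q_h$-energy product, and this space contains $u^D-\Pi_hu_\delta$. Therefore
$$J^h_\delta(q_h)=\int(q\nabla u-q_h\nabla\Pi_hu_\delta)\cdot\nabla w+\langle j_\delta-j,w\rangle .$$
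Since $j_\delta-j$ annihilates constants, (3) and (4) finish the proof. ∎

**Proof of Theorems 1 and 2, given Theorem 3.** For Theorem 2 put $\alpha=1-2/p$. In all cases set
$$t_k=h_k^\alpha/\rho_k,\qquad\eta_k=t_k^{1/4},\qquad\varepsilon_k=h_k/\eta_k .$$
For large $k$ we have $3h_k\le\varepsilon_k\le\eta_k^3$ and $\eta_k^{-2}\varepsilon_k^\alpha/\rho_k\le\eta_k$.

In Theorem 1(a), let $q$ be any solution in some $\mathcal Q_\beta$ with $\beta<0$. In Theorem 1(b), let $q$ be TV-minimizing. In both cases the solution $\tilde q_k$ given by Theorem 3 for $(\eta_k,\varepsilon_k)$ lies in $\mathcal Q_{\beta_k}$ for large $k$.

In Theorem 2, take $\tilde q_k=q$, the given minimizer, and $\theta=1$. Hölder's inequality, used as in [BDN], and the $L^1$ translation estimate for $BV$ functions give $\mathcal M(q,\varepsilon)\le C\varepsilon^\alpha$.

Apply Lemma 4 to $\tilde q_k$. Minimality of $q_k$ gives
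$$\rho_k^{-1}J^{h_k}_{\delta_k}(q_k)+TV(q_k)\le TV(q)+C\big(\eta_k^\theta+\delta_k^2/\rho_k+\sqrt{\kappa_k}\big).$$
In every case, the upper limit of the left side is therefore at most $T(0)$.

By $BV$ compactness, every subsequence has a further subsequence converging in $L^1$ to some $q^\dagger\in\mathcal Q_0$. Under such convergence the discrete states converge in $H^1$ to the Neumann and Dirichlet states of $q^\dagger$ [HKQ, Lemma 4.3]. These states coincide because the misfit tends to zero. So $q^\dagger$ is a solution, and
$$T(0)\le TV(q^\dagger)\le\liminf TV(q_k)\le\limsup TV(q_k)\le T(0).\qquad∎$$

The rest of the paper proves Theorem 3. Fix $q$ and its potential $u$. If $u$ is constant we take $\tilde q=q$, so assume it is not. Constants may depend on $\Omega$, $q$, $q_\pm$ and the data.

## 3. The potential near the boundary

Identify $\mathbb R^2$ with $\mathbb C$. Write $\nabla^\perp=(-\partial_2,\partial_1)$ and $\{a,b\}=\nabla^\perp a\cdot\nabla b$.

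A map $F\in H^1_{\rm loc}$ is $K$-*quasiregular* if $|DF|^2\le K\det DF$, and *quasiconformal* if it is also injective. We use the following standard facts [AIM, Chapters 3 and 5].

**(Q1)** A nonconstant $K$-quasiregular map on a domain equals $\Phi\circ\chi$, with $\Phi$ holomorphic and $\chi$ a $K$-quasiconformal homeomorphism of $\mathbb C$. Its Jacobian is positive a.e.

**(Q2)** Such a $\chi$ and its inverse grow at most like $|x|^K$. They are *quasisymmetric*:
$$\frac{|\chi(x)-\chi(x_1)|}{|\chi(x)-\chi(x_2)|}\le H_K\Big(\frac{|x-x_1|}{|x-x_2|}\Big),$$
where $H_K$ is an increasing homeomorphism of $[0,\infty)$. A $K$-quasiconformal map of a disc satisfies such a bound on the concentric disc of half the radius. By (Q1), near any $x_0$ a nonconstant quasiregular map has the form $F(x_0)+\chi^m$, with $\chi$ quasisymmetric and $\chi(x_0)=0$.

**(Q3)** For concentric discs, $t>1$ and $\lambda\le\frac12$,
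$$\|DF\|_{L^2(B_r)}\le C_t\operatorname{osc}_{B_{tr}}F^i\quad(i=1,2),\qquad\operatorname{diam}F(B_{\lambda r})\le C\lambda^\gamma\|DF\|_{L^2(B_r)},$$
with $\gamma=\gamma(K)\in(0,1]$. A locally bounded sequence of $K$-quasiregular maps has a subsequence converging, locally uniformly and weakly in $H^1_{\rm loc}$, to a $K$-quasiregular map.

**(Q4)** Quasiconformal changes of variables preserve null sets and $H^1_{\rm loc}$, and obey the chain rule. In particular, if $a+ia'$ maps a domain quasiconformally onto an axis-parallel rectangle, and $b\in H^1_{\rm loc}$ satisfies $\{a,b\}=0$, then $b$ is a function of $a$ there.

We also use that $\{a_k,b_k\}\to\{a,b\}$ in distributions when $a_k\rightharpoonup a$ and $b_k\rightharpoonup b$ in $H^1_{\rm loc}$.

A function $w$ is *$q$-harmonic* if $\operatorname{div}(q\nabla w)=0$. It then has a local conjugate $\tilde w$ with $\nabla\tilde w=q\nabla^\perp w$, and $w+i\tilde w$ is quasiregular. For the use of this device in the study of level lines, see [AM]. We write $v$ for a local conjugate of $u$, and $F=u+iv$.

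For $x\in\Omega$ and a vector field $Y$, define
$$B_x=B(x,d(x)/2),\qquad\mathcal AY(x)=\Big(\frac1{|B_x|}\int_{B_x}|Y|^2\Big)^{1/2},\qquad U=\mathcal A\nabla u .$$
The function $U$ is continuous, and it is positive by (Q1). Fubini's theorem gives
$$\int_\Omega\zeta\asymp\int_\Omega\Big(\frac1{|B_x|}\int_{B_x}\zeta\Big)dx\qquad(\zeta\ge0).\tag{5}$$
For $y\in\partial\Omega$ put $e(y,R)=\|\nabla u\|_{L^2(\Omega\cap B(y,R))}$.

**Reflection.** In a small disc $B$ about $x_0\in\partial\Omega$, the domain is a sector. By (1), the trace of $v$ is a primitive of $j$. By (H), for some Lipschitz function $\psi$, one of the maps
$$G=u+i(v-\psi(u)),\qquad G=v-i(u-\psi(v))$$
is real on $B\cap\partial\Omega$. It is $F$ followed by an orientation-preserving bi-Lipschitz map. Hence it is quasiregular, and $|DG|\asymp|\nabla u|$.

Let $\iota:B\setminus\overline\Omega\to B\cap\Omega$ be the bi-Lipschitz reflection that fixes the boundary rays, preserves the radius and is affine in the angle. Extend $G$ by $\overline{G\circ\iota}$. The traces agree, so $G$ is quasiregular on $B$. After shrinking $B$,
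$$G=G(x_0)+\chi^m,\qquad\chi\text{ quasisymmetric},\quad\chi(x_0)=0.\tag{6}$$
Fix finitely many such discs whose concentric discs of half the radius cover $\partial\Omega$.

**Lemma 5.** *There are $R_0>0$, $N\ge1$ and $\gamma\in(0,1]$ such that for $y\in\partial\Omega$, $R\le R_0$ and $x\in\Omega\cap B(y,8R)$,*
$$c\Big(\frac{d(x)}R\Big)^Ne(y,R)\le d(x)U(x)\le C\Big(\frac{d(x)}R\Big)^\gamma e(y,R).\tag{7}$$
*Moreover, for measurable $0\le\zeta\le1$,*
$$\int_\Omega\zeta U^2\le C\Big(\int_\Omega\zeta\Big)^\alpha.\tag{8}$$

*Proof.* Put $o(x,r)=\operatorname{diam}G(B(x,r))$. Let $I$ be a segment of length $r/2$ starting at $x$, and let $r'=\max_I|\chi-\chi(x)|$. By quasisymmetry, $\chi(B(x,2r))\subset B(\chi(x),Cr')$. The connected set $\chi(I)$ contains points at the distances $lr'/m$ from $\chi(x)$, for $l=0,\dots,m$. Lagrange interpolation of the polynomial $z^m-\chi(x)^m$ at these points gives
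$$o(x,2r)\le C\operatorname{diam}G(I)\le C\,o(x,r).\tag{9}$$
With (Q3), this yields $o(x,r)\asymp\|DG\|_{L^2(B(x,r))}$ and
$$c\lambda^No(x,r)\le o(x,\lambda r)\le C\lambda^\gamma o(x,r)\qquad(0<\lambda\le1).$$
Since $\Omega\cap B(y,R)$ contains a disc of radius $cR$, we have $e(y,R)\asymp o(y,R)\asymp o(x,8R)$. Also $d(x)U(x)\asymp o(x,d(x))$. This proves (7).

Taking $I\subset\partial\Omega$ in (9) gives, for small $d(x)$,
$$U(x)\le\frac C{d(x)}\int_{\partial\Omega\cap B(x,2d(x))}(|j|+|g'|).$$
If $s=\infty$, then $U$ is bounded and (8) follows. Otherwise Hölder's inequality and Fubini's theorem give $U^s\le C/d$ and $\int_{\{d<r\}}U^s\le Cr$. Hence
$$|\{U>t\}|\le t^{-s}\int_{\{d\le Ct^{-s}\}}U^s\le Ct^{-2s}.$$
Thus $\int\zeta U^2\le\int_0^\infty2t\min\{\int\zeta,\,Ct^{-2s}\}\,dt$, which gives (8). ∎

## 4. The degenerate case

Call $q$ *degenerate* if some nonconstant $q$-harmonic $w\in H^1_{\rm loc}(\Omega)$ satisfies $\nabla u\cdot\nabla w=0$ a.e. Such a $w$ obstructs the linearized correction of the data. We show that in this case no correction is needed.

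**Proposition 6.** *If $q$ is degenerate, then $|\nabla u|\le CU$ a.e., and Theorem 3 holds with $\tilde q=q$.*

*Proof.* Put $\sigma=|\nabla w|/|\nabla u|$, which is positive and finite a.e. Call an open set a *chart* if $F$ maps it homeomorphically onto an axis-parallel rectangle.

We have $\{w,v\}=\{u,\tilde w\}=q\nabla u\cdot\nabla w=0$. By (Q4), in a chart $w=A_1(v)$ and $\tilde w=A_2(u)$. Hence
$$|A_1'(v)|=\sigma/q,\qquad|A_2'(u)|=q\sigma .$$
So $|A_2'(t_1)|/|A_1'(t_2)|\in[q_-^2,q_+^2]$ for a.e. point $(t_1,t_2)$ of the rectangle. Fixing a typical $t_1$ gives
$$\operatorname{ess\,sup}\sigma\le C\operatorname{ess\,inf}\sigma\tag{10}$$
on every chart, with a uniform constant.

Let $Z=(q\sigma)^{1/2}\nabla u$. In a chart, both $Z=|A_2'(u)|^{1/2}\nabla u$ and $Z^\perp=|A_1'(v)|^{1/2}\nabla v$ are gradients. So $Z_1-iZ_2$ is holomorphic away from the isolated branch points of $F$. These singularities are removable, since $|Z|^2=q|\nabla u||\nabla w|\in L^1_{\rm loc}$. On any disc $B$ where (10) holds, the mean value property therefore gives
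$$\|\nabla u\|^2_{L^\infty(\frac12B)}\le\frac C{|B|}\int_B|\nabla u|^2.\tag{11}$$

Near an interior point $x_0$ we have $F=F(x_0)+\chi^m$. Take a small square centred at $F(x_0)$, and its left, right, upper and lower open halves. Their preimages near $x_0$ form $4m$ charts whose union is a connected punctured neighbourhood of $x_0$. So (10) holds near $x_0$ with some constant, and $\nabla u\in L^\infty_{\rm loc}$.

Now let $x$ be close to $\partial\Omega$, and use (6). Since $|x-x_0|\ge d(x)$, quasisymmetry gives a uniform $c>0$ such that $|\chi-\chi(x)|<|\chi(x)|/m$ on $B(x,cd(x))$. Hence $G$, and so $F$, is injective on this disc. By (Q2), a smaller disc $B(x,c'd(x))\subset B_x$ lies in a single chart, with $c'$ uniform. Then (11) gives $|\nabla u|\le CU$ near the boundary, and hence throughout $\Omega$.

Finally, for $|y|\le\varepsilon$, let $\zeta=1$ on $\{d<4\varepsilon\}$ and $\zeta=|q(\cdot+y)-q|^2/q_+^2$ elsewhere. Then $\int\zeta\le C\varepsilon$, so (8) gives $\mathcal M(q,\varepsilon)\le C\varepsilon^\alpha$. ∎

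## 5. Solving the linearized problem

Call a measurable $\hat q$ *$\nu$-close* if $q_-\le\hat q\le q_+$ and $\mathcal A((\hat q-q)\nabla u)\le\nu U$ in $\Omega$. Define
$$L(z,\xi;\varphi)=\int_\Omega\hat q\,(\nabla z+\xi\nabla u)\cdot\nabla\varphi .$$
Here $z$ will correct the potential and $\xi$ the conductivity.

For $y\in\partial\Omega$ and parameters $R,\lambda,\nu$, put
$$D=\Omega\cap B(y,4R),\qquad O=D\cap\{d>\nu R\},\qquad S=\{x\in\Omega\cap B(y,R):\lambda R/2<d(x)\le\lambda R\}.$$
Let $\Lambda_{y,R}(\varphi)$ be the supremum of $L(z,\xi;\varphi)$ over $z\in H^1_0(O)$ and $\xi\in C_c^\infty(O)$ with
$$\|\nabla z\|_2\le e(y,R),\qquad|\xi|+R|\nabla\xi|\le1 .$$

The point of the next lemma is that $C_0$ does not depend on $\lambda$.

**Lemma 7.** *There is $C_0$ such that for every $\lambda\in(0,\frac14]$ there is $\nu\in(0,R_0]$ with*
$$\int_S\mathcal A\nabla\varphi\le C_0\lambda\int_D\Big(\frac dR\Big)^{N+1}\mathcal A\nabla\varphi+\frac R{\nu\,e(y,R)}\Lambda_{y,R}(\varphi)$$
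*for all $y\in\partial\Omega$, $R\le\nu$, $\nu$-close $\hat q$ and $\varphi\in H^1(\Omega)$.*

*Proof.* Suppose that for some $C_0$ and $\lambda$ the inequality fails along a sequence $\nu_k\to0$. We show that $C_0\le C$. In this proof, $C$ is independent of $C_0$ and $\lambda$.

Rescale so that $y_k=0$ and $R_k=1$. Normalize the rescaled potentials $u_k$ so that $e(0,1)=1$, and normalize $\varphi_k$ so that
$$\int_{S_k}\mathcal A\nabla\varphi_k=1,\qquad\int_{D_k}d_k^{N+1}\mathcal A\nabla\varphi_k\le\frac1{C_0\lambda},\qquad\Lambda_{0,1}(\varphi_k)\le\nu_k.\tag{12}$$
We pass to subsequences freely. The rescaled domains converge locally to a sector or half-plane $\Sigma$ with $0\in\partial\Sigma$. For the rest of the proof, $d=\operatorname{dist}(\cdot,\partial\Sigma)$.

By (9) and (Q3), the rescalings of $G-G(y_k)$ converge on $\mathbb C$ to a nonconstant quasiregular map $G_\infty$. It is real on $\partial\Sigma$ and grows at most like $|x|^N$. By (Q1), (Q2) and Liouville's theorem,
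$$G_\infty=P\circ\chi,$$
where $\chi$ is $K$-quasiconformal and $P$ is a polynomial of degree at most $m_0=NK$. Put $a=\operatorname{Re}G_\infty$.

*Step 1: each level set of $a$ lies in at most $m_0$ cones.* We claim that for some $C_1\ge1$,
$$x\in\Sigma,\quad a(x)=t\quad\Longrightarrow\quad\operatorname{dist}(x,G_\infty^{-1}(t))\le C_1d(x).\tag{13}$$
Let $x^*$ be a nearest boundary point to $x$. Let $p_l$ be the points of $G_\infty^{-1}(t)$, counted with multiplicity. If (13) fails for a large $C_1$, quasisymmetry shows that
$$\frac{G_\infty(x)-t}{G_\infty(x^*)-t}=\prod_l\Big(1+\frac{\chi(x)-\chi(x^*)}{\chi(x^*)-\chi(p_l)}\Big)$$
is within $\frac12$ of $1$. But the quotient is purely imaginary. This proves (13), with $C_1$ depending only on $K$ and $m_0$.

*Step 2: level curves escape.* Let $x\in\Sigma\cap B(0,2)$. Take a vertical ray from $G_\infty(x)$ pointing away from the real axis. Lift it through $P\circ\chi$, starting at $x$. The lift is an injective path tending to infinity. It cannot meet $\partial\Sigma$, where $G_\infty$ is real. Thus $x$ is joined to $\partial B(0,3)$ by an injective path in $\Sigma\cap\overline B(0,3)$ on which $a$ is constant.

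*Step 3: a limit function that is constant on these paths.* Let $D_\infty=\Sigma\cap B(0,4)$. On a disc $B$ that is small compared with its distance to the boundary, $\|\nabla\varphi_k\|_{L^2(B)}\le C\,\mathcal A\nabla\varphi_k(x)$ for every $x\in B$. So (12) bounds $\nabla\varphi_k$ in $L^2_{\rm loc}(D_\infty)$. In particular, put
$$c_1=\frac1{4m_0C_1},\qquad E=\{x\in\Sigma:|x|\le3,\ d(x)\ge c_1\}.$$
Covering $E$ by discs of radius $c_1/8$ gives, for large $k$,
$$\|\nabla\varphi_k\|_{L^2(E)}\le\frac C{C_0\lambda}.\tag{14}$$

Choose $z_k\in H^1_0(O_k)$ so that $w_k=\varphi_k-z_k$ is $\hat q_k$-harmonic in $O_k$. Testing the last inequality of (12) with a multiple of $(z_k,0)$ gives $\|\nabla z_k\|_2\le\nu_k/q_-$. Testing it with pairs $(0,\xi)$ then gives
$$\{u_k,\tilde w_k\}=\hat q_k\nabla u_k\cdot\nabla w_k\to0\quad\text{in }\mathcal D'(D_\infty).$$
Here $\tilde w_k$ is the $\hat q_k$-conjugate. It exists on an exhaustion of $D_\infty$, whose components are simply connected. By closeness and (7), also
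$$\{w_k,v_k\}=q_k\nabla u_k\cdot\nabla w_k\to0\quad\text{in }\mathcal D'(D_\infty),$$
where $q_k$ and $v_k$ here denote the rescalings of $q$ and $v$.

Put $b_k=\tilde w_k$ if $\operatorname{Re}G=u$, and $b_k=w_k$ if $\operatorname{Re}G=v$. After subtracting constants, (Q3) gives $b_k\to b$ locally uniformly and weakly in $H^1_{\rm loc}(D_\infty)$. Weak continuity of Jacobians gives $\{a,b\}=0$. By (Q4), $b$ is locally a function of $a$ away from the finitely many branch points of $G_\infty$. By continuity, $b$ is constant on the paths of Step 2.

*Step 4: counting.* Let
$$S_\infty=\{x\in\Sigma:|x|\le1,\ \lambda/2\le d(x)\le\lambda\},\qquad B'_x=\overline B(x,3d(x)/4).$$
The first inequality of (Q3), the normalization (12) and $\|\nabla z_k\|_2\to0$ give
$$1\le\frac C\lambda\int_{S_\infty}\operatorname{osc}_{B'_x}b\;dx.\tag{15}$$

For $x\in S_\infty$ put $E_x=E\cap a^{-1}(a(B'_x))$. The path from any $x'\in B'_x$ meets every circle $\partial B(0,r)$ with $2\le r\le3$. By (13), its points outside $E$ lie in at most $m_0$ discs of radius $C_1c_1$. These account for a set of radii of measure at most $\frac12$. Hence
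$$b(x')\in b\big(E_x\cap\partial B(0,r)\big)$$
for a set of $r\in[2,3]$ of measure at least $\frac12$.

The set $b(B'_x)$ is an interval, and $b$ is locally absolutely continuous on almost every circle. Fubini's theorem therefore gives
$$\tfrac12\operatorname{osc}_{B'_x}b\le\int_2^3\big|b(E_x\cap\partial B(0,r))\big|\,dr\le\int_{E_x}|\nabla b| .$$

Fix $x''\in E$. If $x''\in E_x$, then (13) places $x$ within $C\lambda$ of one of the at most $m_0$ points of $G_\infty^{-1}(a(x''))$. The set of such $x\in S_\infty$ has area at most $C\lambda^2$. By (15), Fubini's theorem and (14),
$$1\le C\lambda\int_E|\nabla b|\le\frac C{C_0}.\qquad∎$$

We now sum this estimate over all scales. Put
$$\Theta(x,x')=1+\frac{|x-x'|}{\min\{d(x),d(x')\}}.$$
Call a bounded positive function $\omega$ on $\Omega$ a *weight* if $\omega(x)\le\Theta(x,x')^{\gamma/2}\omega(x')$ for all $x,x'$. Define
$$\|Y\|_\omega=\sup_\Omega\frac{\mathcal AY}{\omega U},\qquad\|(z,\xi)\|_\omega=\max\Big\{\|\nabla z\|_\omega,\ \Big\|\frac{|\xi|+d|\nabla\xi|}\omega\Big\|_\infty\Big\}.$$
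The pairs $(z,\xi)\in H^1_0(\Omega)\times W^{1,\infty}_{\rm loc}(\Omega)$ of finite norm form a Banach space.

**Proposition 8.** *Suppose $q$ is not degenerate. There are $\nu_0,C_2>0$ with the following property. For every weight $\omega$, every $\nu_0$-close $\hat q$ and every $Y$ with $\|Y\|_\omega<\infty$, some pair $(z,\xi)$ satisfies*
$$L(z,\xi;\varphi)=\int_\Omega Y\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1(\Omega),\qquad\|(z,\xi)\|_\omega\le C_2\|Y\|_\omega .$$

*Proof.* For $\varphi\in H^1(\Omega)$ put
$$\mathcal N(\varphi)=\int_\Omega\omega U\,\mathcal A\nabla\varphi,\qquad\Lambda(\varphi)=\sup_{\|(z,\xi)\|_\omega\le1}L(z,\xi;\varphi).$$
Both are finite by (5). We first prove that, uniformly in $\omega$ and $\hat q$,
$$\mathcal N(\varphi)\le C\Lambda(\varphi).\tag{16}$$

*Step 1: summation.* Take $\lambda,\nu$ as in Lemma 7. For each $R=2^{-l}\nu$, $l\ge0$, let $y$ run through a maximal $R/2$-separated subset of $\partial\Omega$. The corresponding nonempty sets $S$ cover $\{d\le\lambda\nu\}$. Write $\omega_S=\sup_S\omega$.

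By (7), $U\le C\lambda^{\gamma-1}e(y,R)/R$ on $S$. On $\Omega\cap B(y,8R)$,
$$\omega_S\le C\Big(\frac R{\lambda d}\Big)^{\gamma/2}\omega,\qquad\frac{e(y,R)}R\le C\Big(\frac Rd\Big)^{N-1}U.\tag{17}$$
Lemma 7 thus gives
$$\int_S\omega U\mathcal A\nabla\varphi\le C\lambda^{\gamma/2}\int_D\frac dR\,\omega U\mathcal A\nabla\varphi+C_\lambda\,\omega_S\Lambda_{y,R}(\varphi),$$
with $C$ independent of $\lambda$. At each scale the sets $D$ have bounded overlap, and $d<4R$ on $D$. Hence $\sum_{y,R}\mathbf 1_D\,d/R\le C$.

If $B_x$ meets the set $O$ belonging to $(y,R)$, then $x\in B(y,8R)$ and $\frac23\nu R\le d(x)\le8R$. For each $x$ this happens for at most $C_\lambda$ pairs $(y,R)$. By (17), any finite sum $\sum\omega_S(z_{y,R},\xi_{y,R})$ of admissible local test pairs has norm at most $C_\lambda$. Therefore $\sum\omega_S\Lambda_{y,R}(\varphi)\le C_\lambda\Lambda(\varphi)$.

Sum over $(y,R)$, and fix $\lambda$ so small that the term $C\lambda^{\gamma/2}\mathcal N(\varphi)$ can be absorbed. This gives
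$$\mathcal N(\varphi)\le C\Lambda(\varphi)+C\int_{\{d\ge\lambda\nu\}}\omega U\mathcal A\nabla\varphi.\tag{18}$$

*Step 2: removing the interior term.* Suppose (16) fails for all choices of $\nu_0$ and $C$. Then there are $1/k$-close $\hat q_k$, weights $\omega_k$ and functions $\varphi_k$ with $\mathcal N(\varphi_k)=1$ and $\Lambda(\varphi_k)\to0$. By homogeneity we may assume that $\omega_k=1$ at a fixed point. The weights are then bounded above and below on compact sets, uniformly in $k$.

After subtracting constants and passing to a subsequence, $\varphi_k\to w$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $\nabla u\ne0$ a.e., closeness implies $\hat q_k\to q$ in measure. Compactly supported test pairs show that $w$ is $q$-harmonic and that $\nabla u\cdot\nabla w=0$. So $w$ is constant, and we may assume $w=0$.

Test with $(\zeta^2\varphi_k,0)$ for $\zeta\in C_c^\infty(\Omega)$. These pairs have bounded norm, so
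$$\int\hat q_k\zeta^2|\nabla\varphi_k|^2=o(1)-2\int\hat q_k\zeta\varphi_k\nabla\zeta\cdot\nabla\varphi_k\to0 .$$
This contradicts (18) and proves (16).

*Step 3: duality.* Let $\|Y\|_\omega\le1$. By (5) and (16),
$$\Big|\int Y\cdot\nabla\varphi\Big|\le C\mathcal N(\varphi)\le C_2\Lambda(\varphi).$$
The functionals $L(z,\xi;\cdot)$ with $\|(z,\xi)\|_\omega\le C_2$ form a convex subset of $H^1(\Omega)^*$ with support function $C_2\Lambda$. This set is closed. Indeed, a sequence of such pairs has a subsequence along which $z$ converges weakly in $H^1_0$ and $\xi$ converges boundedly and locally uniformly, and the norm bound passes to the limit. By the Hahn–Banach theorem, the set contains $\varphi\mapsto\int Y\cdot\nabla\varphi$. ∎

## 6. Proof of Theorem 3

By Proposition 6 we may assume that $q$ is not degenerate. All constants below are independent of $\eta$ and $\varepsilon$, and $\eta$ is small.

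Meyers' interior estimate [M] gives some $p>2$ such that
$$\Big(\frac1{|B_x|}\int_{B_x}|\nabla u|^p\Big)^{1/p}\le\frac C{d(x)}\|\nabla u\|_{L^2(B(x,3d(x)/4))}\le CU(x).\tag{19}$$
The second inequality follows from (7) near the boundary, and from positivity of $U$ elsewhere. Decrease $p$ so that $\theta:=\frac12-\frac1p\le\gamma/2$.

**Step 1: a local smoothing length.** Spread out the variation of $q$ by setting
$$\mu(x)=\int_\Omega\frac{d(y)}{(d(y)+|x-y|)^3}\,|Dq|(dy),\qquad\tau=\frac1d+\mu .$$
Directly from the kernel,
$$\int_\Omega\mu\le\pi\,TV(q),\qquad|Dq|\big(B(x,\tfrac34d(x))\big)\le Cd(x)^2\mu(x),\qquad\tau(x)\le\Theta(x,x')^3\tau(x').$$
Define
$$\omega=\min\{1,\ \varepsilon\tau,\ d/\varepsilon\}^{\theta/4},\qquad\ell=\frac{\eta\,\omega^{1/\theta}}\tau .$$
Then $\omega\le1$ is a weight. Also $\ell\le\eta d$ and $\ell(x)\le\Theta(x,x')^4\ell(x')$, so $|\nabla\ell|\le4\eta$.

On $\{d<\varepsilon\}$ we have $\omega\le(d/\varepsilon)^{\theta/4}$. On $\{d\ge\varepsilon\}$ we have $\omega\le(\varepsilon/d)^{\theta/4}(1+d\mu)$. Since $|\{d<r\}|\le Cr$, summing over dyadic layers gives
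$$\int_\Omega\frac\omega d\le C.\tag{20}$$

**Step 2: mollification.** Put
$$\hat q(x)=\int q(x+\ell(x)y)\,\phi(y)\,dy .$$
For $|y|\le1$, the map $x\mapsto x+\ell(x)y$ is a homeomorphism of $\Omega$ with bi-Lipschitz constant $1+C\eta$. A change of variables and differentiation of the kernel give
$$q_-\le\hat q\le q_+,\qquad TV(\hat q)\le(1+C\eta)TV(q),\qquad|\nabla\hat q|\le C/\ell.\tag{21}$$
Integrating along the segments from $x'$ to $x'+\ell(x')y$, first for smooth $q$ and then by strict approximation, gives
$$\frac1{|B_x|}\int_{B_x}|\hat q-q|\le C\ell(x)\mu(x)\le C\eta\,\omega(x)^{1/\theta}.$$
By Hölder's inequality, boundedness of $\hat q-q$ and (19), the residual $Y_0=(\hat q-q)\nabla u$ satisfies
$$\|Y_0\|_\omega\le C\eta^\theta .$$
In particular, $\hat q$ is $\nu_0$-close.

**Step 3: restoring the Cauchy data.** We seek $\tilde q=\hat q(1+\xi)$ and $\tilde u=u+z$ with $z\in H^1_0$. Write $X=(z,\xi)$ and $Q(X)=\hat q\,\xi\nabla z$. The pair $(\tilde q,\tilde u)$ satisfies (1) exactly when
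$$L(X;\varphi)=-\int(Y_0+Q(X))\cdot\nabla\varphi\quad\text{for all }\varphi\in H^1(\Omega).\tag{22}$$
Since $\omega\le1$,
$$\|Q(X)-Q(X')\|_\omega\le q_+\big(\|X\|_\omega+\|X'\|_\omega\big)\|X-X'\|_\omega .$$

We use Graves' iteration [G]. Let $X_0=0$, and let $X_1$ be given by Proposition 8 for the field $-Y_0$. For $l\ge1$, let $X_{l+1}-X_l$ be given by Proposition 8 for the field $Q(X_{l-1})-Q(X_l)$.

Put $r=C_2\|Y_0\|_\omega$. For small $\eta$ we have $4C_2q_+r\le\frac12$. Induction then gives $\|X_{l+1}-X_l\|_\omega\le2^{-l}r$ and $\|X_l\|_\omega\le2r$. The limit solves (22), and
$$|\xi|+d|\nabla\xi|\le C\eta^\theta\omega,\qquad\mathcal A\nabla\tilde u\le2U .$$
So $\tilde q$ is a solution with the required pointwise bounds. By (20) and (21),
$$TV(\tilde q)\le(1+C\eta^\theta)TV(\hat q)+q_+\int|\nabla\xi|\le TV(q)+C\eta^\theta .$$

**Step 4: the bound on $\mathcal M$.** Put $\zeta=\min\{1,\varepsilon\tau\}^{3/2}$. On $\{d<4\varepsilon\}$ we have $\zeta\ge\frac18$. On $\{d\ge4\varepsilon\}$ we have $\ell=\eta\min\{1,\varepsilon\tau\}^{1/4}/\tau$.

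We know that $|\nabla\tilde q|\le C/\ell$, and that $\ell$ is comparable to $\ell(x)$ on $B_x$. Hence, for $d(x)\ge4\varepsilon$ and $|y|\le\varepsilon$,
$$|\tilde q(x+y)-\tilde q(x)|^2\le C\min\{1,\varepsilon^2/\ell(x)^2\}\le C\eta^{-2}\zeta(x).$$
The function $\zeta$ is also comparable to $\zeta(x)$ on $B_x$. By (5) and (8),
$$\mathcal M(\tilde q,\varepsilon)\le C\eta^{-2}\int\zeta|\nabla\tilde u|^2\le C\eta^{-2}\int\zeta U^2\le C\eta^{-2}\Big(\int\zeta\Big)^\alpha .$$
Finally,
$$\int\zeta\le C\int\min\{1,\varepsilon/d\}^{3/2}+C\varepsilon\int\mu\le C\varepsilon .$$
This proves Theorem 3, and with it Theorem 1. ∎
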